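\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eR}{\overline{\mathbb{R}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eC}{\overline{\mathbb{C}}}
\newcommand{\domain}{\mathcal{C}}
\newcommand{\dom}{\mathop{\rm dom}}

\begin{document}

\title[Boundary of an Enclosure of the Numerical Range]{A Short Proof of the Boundary Theorem for an Enclosure of the Numerical Range of Rational Operator Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{47A12, 47A56, 30C15}
\keywords{Numerical range, rational operator function, roots of polynomials, edge theorem}

\begin{abstract}
Engstr\"om and Torshage enclose the numerical range of a non-selfadjoint rational operator function by the roots of a family of quartic polynomials whose two real parameters vary in a rectangle. Their main theorem states that the roots produced by the sides of the rectangle form the boundary of the enclosure off the imaginary axis, and exhaust the enclosure on that axis. We give a short proof of the full theorem, including an unbounded coefficient, the poles, and the point at infinity. It uses only linear algebra in the plane and the continuity of the set of roots of a polynomial. Invariance of domain, branches of roots, and explicit inversion formulas are not needed.
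\end{abstract}

\maketitle

\section{Introduction}

The numerical range is a standard tool for locating the spectrum of an operator function \cite{Markus}, but it can seldom be computed. One therefore looks for enclosures that depend only on simple data about the coefficients. Engstr\"om and Torshage \cite{ET} constructed such an enclosure for
\begin{equation}\label{eq:T}
T(\omega):=A-\omega^2-\frac{\omega^2}{c-id\omega-\omega^2}B,\qquad \dom T(\omega)=\dom A.
\end{equation}
Here $c\geq0$, $d>0$, and $A$, $B$ are selfadjoint operators in a Hilbert space, with $B\neq0$ bounded. Their enclosure consists of the roots of a quartic polynomial whose two parameters run through the rectangle $\overline{W(A)}\times\overline{W(B)}$. Their main theorem \cite[Theorem 2.9]{ET} describes this set in terms of the sides of the rectangle.

The proof in \cite{ET} first determines when $0$, $\infty$, and the poles belong to the enclosure, and then treats the imaginary axis. Off the axis it excludes a circle and computes the parameters as explicit rational functions of the real and imaginary parts of a root. Finally, Brouwer's invariance of domain theorem is applied to four continuous branches of roots. Torshage \cite[Section 4]{T} later extended the theory to general coefficient functions and several operator coefficients. The enclosures in that work are subsets of $\C$ defined by finite parameters, so they omit the roots that occur only in the limit when $A$ is unbounded.

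Related ideas are classical in control theory. For bounded $A$, the edge theorem of Bartlett, Hollot, and Huang \cite{BHH} shows that every boundary point of the enclosure comes from a side of the rectangle, but it does not give the converse. Solving for two real parameters in terms of a root is the basis of Neimark's $D$-decomposition; see \cite{GPT}.

In this paper the theorem is proved in two steps. The first is an argument of edge theorem type, and it settles the imaginary axis and one inclusion together; its use of a line of parameters also appears in \cite[Proposition 2.4]{ET}. In the second step we move the parameter out of the rectangle and observe that the root leaves the enclosure. This works equally for simple roots, multiple roots, poles, and infinity, and it replaces the branches, the circle, and invariance of domain. It rests on the uniqueness of the parameter, which is derived from the explicit formulas in \cite[Lemma 2.8]{ET} and is obtained here by subtracting two equations. No result of the works above is used. Our comparison is with the proof in \cite{ET}; we have not examined the proofs in \cite[Section 4]{T}, which may use related arguments at finite points.

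Section 2 contains the definitions, two lemmas, and the proof of the main result, Theorem \ref{thm:main}. Section 3, which the proof does not use, shows that $d>0$ cannot be dropped and that continuous branches of roots need not exist.

We write $\eR:=[-\infty,\infty]$ and $\eC:=\C\cup\{\infty\}$. The closure of the numerical range $W(A)$ is taken in $\eR$, and boundaries of sets of roots are taken in the Riemann sphere $\eC$. Statements in \cite{ET} are numbered as in the arXiv version.

\section{Boundary of the enclosure of the numerical range}

This section defines the enclosure and identifies its boundary. Let $\delta_\pm$ be the zeros of $q(\omega):=c-id\omega-\omega^2$, which we call the poles, and set
\[
\kappa(\omega):=\frac{\omega^2}{q(\omega)},\qquad \omega\in\domain:=\C\setminus\{\delta_+,\delta_-\}.
\]
For $x=(\alpha,\beta)\in\R^2$ let $Z(x)\subset\C$ be the set of roots of
\begin{equation}\label{eq:p}
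p_x(\omega):=(\alpha-\omega^2)q(\omega)-\beta\omega^2 .
\end{equation}
Thus, for $x\in\R^2$,
\begin{align}
\omega\in Z(x)&\iff \alpha-\beta\kappa(\omega)=\omega^2 &&\text{if }\omega\in\domain,\label{eq:lin}\\
\omega\in Z(x)&\iff \beta\omega^2=0 &&\text{if }\omega\in\{\delta_+,\delta_-\}.\label{eq:pole}
\end{align}
We put $Z(\pm\infty,\beta):=\{\delta_+,\delta_-,\infty\}$. By Lemma \ref{lem:cont} below, this agrees with the definition by limits in \cite{ET}. For $X\subset\eR\times\R$ define
\begin{equation}\label{eq:W}
W_X(T):=\bigcup_{x\in X}Z(x)\subset\eC .
\end{equation}
The enclosure is $W_\Omega(T)$, where $\Omega$ is the compact, possibly degenerate, rectangle
\[
\Omega:=\overline{W(A)}\times\overline{W(B)}\subset\eR\times\R .
\]
It contains the numerical range of $T$, because $q(\omega)(T(\omega)u,u)=p_x(\omega)$ for a unit vector $u\in\dom A$ and $x=((Au,u),(Bu,u))$.

By $\partial\Omega$ we mean the union of the four sides of $\Omega$, so that $\Omega\setminus\partial\Omega$ is an open rectangle in $\R^2$. The topological boundary of $\Omega$ in $\eR\times\R$ gives the same set $W_{\partial\Omega}(T)$, since it contains the corners and $Z$ is constant on a side with $\alpha=\pm\infty$.

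The first lemma is the classical continuity of the roots of a polynomial. We include the usual compactness proof.

\begin{lem}\label{lem:cont}
Let $x_k\to x$ in $\eR\times\R$. Then $Z(x_k)\to Z(x)$ in the Hausdorff metric of $\eC$. In particular, $W_\Omega(T)$ is closed.
\end{lem}
\begin{proof}
The non-zero polynomial $P_x:=p_x/(1+|\alpha|)$ extends continuously to $\alpha=\pm\infty$ with the value $\pm q$. It can be written as $\lambda\prod_{n=1}^4(a_n\omega-b_n)$ with unit vectors $(a_n,b_n)\in\C^2$, and for any such factorization $Z(x)$ consists of the points $b_n/a_n\in\eC$. Factor each $P_{x_k}$ in this way. Every subsequence has a further subsequence along which the unit vectors converge. The limit of the products is non-zero, so the constants $\lambda$ converge as well, and we obtain a factorization of $P_x$. This proves the first claim, and the second follows since $\Omega$ is compact.
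\end{proof}

\begin{lem}\label{lem:unique}
Let $\omega\in\domain\setminus i\R$. Then $\omega\in Z(x)$ for at most one $x\in\eR\times\R$.
\end{lem}
\begin{proof}
Since $\omega\in\domain$, only $x\in\R^2$ can occur. If \eqref{eq:lin} holds for two different pairs, subtraction shows that $\kappa(\omega)$ is real. Then $\omega^2$ is real by \eqref{eq:lin}, so $\omega\in\R\setminus\{0\}$. Hence $q(\omega)=\omega^2/\kappa(\omega)$ is real, although its imaginary part is $-d\omega\neq0$.
\end{proof}

We can now prove \cite[Theorem 2.9]{ET}.

\begin{thm}\label{thm:main}
Let $T$ be the function \eqref{eq:T} with $c\geq0$ and $d>0$. The sets $W_\Omega(T)$ and $W_{\partial\Omega}(T)$ given by \eqref{eq:W} satisfy
\begin{itemize}
\item[\rm i)] $W_\Omega(T)\cap i\R=W_{\partial\Omega}(T)\cap i\R$,
\item[\rm ii)] $\partial W_\Omega(T)\setminus i\R=W_{\partial\Omega}(T)\setminus i\R$.
\end{itemize}
\end{thm}
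\begin{proof}
\emph{Step 1. Every $\omega\in W_\Omega(T)\setminus W_{\partial\Omega}(T)$ lies off $i\R$ and is an interior point of $W_\Omega(T)$.}

We have $\omega\in Z(x)$ for some $x=(\alpha,\beta)$ in the open rectangle $\Omega\setminus\partial\Omega\subset\R^2$, so $\omega\neq\infty$. The point $\omega$ is not a pole, for otherwise \eqref{eq:pole} would allow us to replace $\alpha$ by an endpoint of $\overline{W(A)}$, finite or not. Moreover, $\kappa(\omega)$ is not real, for otherwise \eqref{eq:lin} would hold on the whole line
\[
(\alpha+s\kappa(\omega),\,\beta+s),\qquad s\in\R,
\]
which meets $\partial\Omega$ because $B$ is bounded. Since $\kappa$ is real on $\domain\cap i\R$, it follows that $\omega\notin i\R$.

For $z$ near $\omega$ the numbers $1$ and $-\kappa(z)$ form a basis of $\C$ over $\R$, and the coordinate vector $x(z)\in\R^2$ of $z^2$ in this basis is continuous in $z$. By \eqref{eq:lin}, $z\in Z(x(z))$ and $x(\omega)=x$. Hence $x(z)\in\Omega$ and $z\in W_\Omega(T)$ for all $z$ close to $\omega$.

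\smallskip
\emph{Step 2. Every $\omega\in W_{\partial\Omega}(T)\setminus i\R$ is a limit of points outside $W_\Omega(T)$.}

Let $\omega\in Z(x)$ with $x\in\partial\Omega$. Choose $x_k=(\alpha_k,\beta_k)\in\R^2\setminus\Omega$ with $\beta_k\neq0$ as follows: if $x\in\R^2$, let $x_k\to x$, and otherwise let $x_k:=(k,\|B\|+1)$. In both cases $Z(x_k)\to Z(x)$ by Lemma \ref{lem:cont}, so there are $\omega_k\in Z(x_k)$ with $\omega_k\to\omega$.

For large $k$ we have $\omega_k\notin i\R$. This is clear if $\omega\neq\infty$, and if $\omega=\infty$ it follows from
\[
p_{x_k}(i\mu)=(k+\mu^2)(c+d\mu+\mu^2)+(\|B\|+1)\mu^2>0,\qquad \mu\in\R,\quad |\mu|>d .
\]
Then $\beta_k\omega_k^2\neq0$, so $\omega_k$ is not a pole by \eqref{eq:pole}. By Lemma \ref{lem:unique}, $x_k$ is the only parameter with the root $\omega_k$. Since $x_k\notin\Omega$, we conclude that $\omega_k\notin W_\Omega(T)$.

\smallskip
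The set $W_\Omega(T)$ is closed and contains $W_{\partial\Omega}(T)$. Therefore Step 1 gives i) and $\partial W_\Omega(T)\subset W_{\partial\Omega}(T)$, while Step 2 gives $W_{\partial\Omega}(T)\setminus i\R\subset\partial W_\Omega(T)$. This proves ii).
\end{proof}

\section{Analysis of the assumptions}

This section explains two features of the setting: the condition $d>0$, which is also the standing assumption in \cite[Section 2]{ET}, and the use of unordered sets of roots.

\begin{rem}
Statement ii) can fail for $d=0$. Take $c=1$ and $\Omega=[3,5]\times[-2,0]$, so that $p_x(\omega)=\omega^4-(\alpha+\beta+1)\omega^2+\alpha$. Every $z\in\C$ is a root for the parameter $(|z|^4,-|z^2-1|^2)$, which for $z=\sqrt2$ is the centre of $\Omega$. Hence $\sqrt2$ is an interior point of $W_\Omega(T)$. However, $\sqrt2\in Z(3,-1/2)\subset W_{\partial\Omega}(T)$.
\end{rem}

\begin{rem}
In \cite{ET} the roots of $p_x$ are listed, with multiplicity, as continuous functions $r_1,\dots,r_4$ on $\R^2$. The sets \eqref{eq:W} do not depend on the ordering, but for $c>d^2/16$ no continuous ordering exists. Indeed,
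\[
p_{(c,\,d^2/4+s^2)}(\omega)=\Bigl(c-\tfrac{id}{2}\omega-\omega^2-s\omega\Bigr)\Bigl(c-\tfrac{id}{2}\omega-\omega^2+s\omega\Bigr)
\]
has four simple roots for small real $s\neq0$. At $x_0:=(c,d^2/4)$ it has the double root $\omega_0:=\sqrt{c-d^2/16}-id/4\in\domain\setminus i\R$, as noted in \cite[Lemma 2.8]{ET}.

Suppose that a continuous ordering exists, with $r_1(x_0)=r_2(x_0)=\omega_0$. By Lemma \ref{lem:unique}, $r_2$ is injective on a small open disk $V$ about $x_0$. Invariance of domain, which states that a continuous injection from an open subset of $\R^2$ into $\R^2$ has open image, shows that $r_2(V)$ is a neighborhood of $\omega_0$. Hence, for each $x$ near $x_0$, there is an $x'\in V$ with $r_1(x)=r_2(x')$, and Lemma \ref{lem:unique} forces $x'=x$. Thus $p_x$ has a multiple root for all $x$ near $x_0$, a contradiction. The proof of Theorem \ref{thm:main} uses no ordering and covers this case as well.
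\end{rem}

\end{document}
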